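# Density of states for arbitrary flux tubes and arrays of solenoids: the Aharonov–Bohm value is a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single impenetrable Aharonov–Bohm solenoid changes the density of states in the plane by $-\frac12\eta(1-\eta)\delta(E)$, where $\eta$ is the fractional part of its flux. We show that this formula is the extreme case of an inequality which needs no symmetry. The inequality holds for any finite set of solenoids and, for spin-up electrons, in any smooth, compactly supported, nonnegative field. At every Fermi energy and temperature, the field raises the grand potential of the ideal Fermi gas by at least as much as one solenoid carrying the total flux. At positive temperature that solenoid is the only minimizer. For spin one-half particles we obtain the largest possible paramagnetic energy gain at given flux. The main tool is an inequality for the phases of a holomorphic matrix function.

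## 1. Introduction

Moroz [1] calculated the change of the density of states (DOS) produced by one Aharonov–Bohm (AB) solenoid of flux $\alpha$. Write $\alpha=n+\eta$, with $n$ an integer and $0\le\eta<1$. For the impenetrable solenoid he found

$$\Delta\rho(E)=-\tfrac12\eta(1-\eta)\,\delta(E), \tag{1}$$

in agreement with the earlier work [2, 3]. He also treated other self-adjoint extensions, for which a Levinson theorem was later proved in [4]. These calculations depend on rotational symmetry.

Much less is known without that symmetry. For two solenoids there are perturbative and numerical results [5], semiclassical asymptotics at zero total flux [6], and a solution of the scattering problem [7]. For several solenoids the singularities of the wave trace are known [8]. Forces between solenoids in an electron gas were estimated in [9]. For extended fields there are bounds on the fermion determinant [10].

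The diamagnetic inequality shows that the partition function decreases, but it gives no flux-dependent amount and says nothing about a Fermi gas. A sharp bound on eigenvalue sums is known for a constant field [11]. Its local analogue already fails for one solenoid [12]. To our knowledge, no earlier bound contains the constant in (1).

We use units $\hbar=2m=1$, absorb the charge into the field, and consider

$$B=B_0+2\pi\sum_{j=1}^M\alpha_j\,\delta_{x_j},\qquad 0\le B_0\in C_c^\infty(\mathbb R^2),\quad 0<\alpha_j<1, \tag{2}$$

with distinct points $x_j$. Put $\alpha_0=\frac1{2\pi}\int B_0$. The total flux is $\alpha=\sum_{j=0}^M\alpha_j=n+\eta$. Let $H$ be the Friedrichs extension of

$$(-i\nabla-\mathbf A)^2+B_0,\qquad \operatorname{curl}\mathbf A=B,$$

from $C_c^\infty(\mathbb R^2\setminus\{x_j\})$, and let $H_0=-\nabla^2$. There are two principal cases:

- For $B_0=0$, $H$ describes a spinless particle among impenetrable solenoids. Their fluxes matter only modulo one, so both signs are included.
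- For $M=0$, $H$ is the spin-up Pauli Hamiltonian in a flux tube of arbitrary profile.

As in [1], the change of the DOS in the whole plane is defined by

$$\int g(E)\,\Delta\rho(E)\,dE=\int_{\mathbb R^2}\big[g(H)-g(H_0)\big](x,x)\,d^2x . \tag{3}$$

**Theorem.** *For every field (2), $\Delta\rho=-\Omega''$, where the function $\Omega$ vanishes for $E<0$ and satisfies, for almost every $E>0$,*

$$\boxed{\ \tfrac12\,\eta(1-\eta)\,E\ \le\ \Omega(E)\ \le\ \tfrac12\,\alpha E\ } \tag{4}$$

*The lower bound is an equality for almost every $E$ if and only if $B_0=0$ and $M\le1$. Neither constant can be improved among smooth fields of flux $\alpha$.*

The function $-\Omega'$ is the change of the integrated DOS. Thus $\Omega(E)$ is the change of the zero-temperature grand potential at Fermi energy $E$. Equation (1) is the equality case of the lower bound, and that bound is our main result. The upper bound, which is of the paramagnetic type discussed in [13], is a by-product.

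In Sec. 2 we express the DOS through the difference of the two spin resolvents. Section 3 contains the matrix inequality. The theorem is proved for smooth fields in Sec. 4 and completed in Sec. 5. Applications follow in Sec. 6 and open questions in Sec. 7. An explicit vector field needed in Sec. 3 is constructed in the Appendix.

## 2. The density of states and a sum rule

Formula (3) defines a tempered distribution supported in $[0,\infty)$. Indeed, the diamagnetic inequality gives

$$|g(H)(x,x)|\le(4\pi)^{-1}\sup_{E\ge0}(1+E)^2|g(E)|.$$

Moreover, $H$ is gauge equivalent to $H_0$ in any disc that does not meet the field. By the finite propagation speed of $\cos t\sqrt H$, the integrand in (3) therefore decays faster than any power of $|x|$, with bounds given by Schwartz seminorms of $g$.

Hence $\Delta\rho$ is determined by its Laplace transform $Z(\beta)=\int e^{-\beta E}\Delta\rho\,dE$. The Feynman–Kac–Itô formula [14] gives

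$$Z(\beta)=\frac1{4\pi\beta}\int d^2x\ \mathbb E_x\Big[e^{-i\oint\mathbf A\cdot d\omega-\int_0^\beta B_0(\omega_t)dt}-1\Big], \tag{5}$$

where $\omega$ is a Brownian loop of duration $\beta$ based at $x$. With solenoids, (5) follows by removing small discs around them and letting the radii tend to zero.

The bracket in (5) has modulus at most $2$, and it vanishes unless the loop reaches a fixed disc containing the field. This provides an integrable majorant and the bound $|Z(\beta)|\le C(1+1/\beta)$.

For the rest of this section let $M=0$. Choose $\mathbf A$ bounded together with its derivatives, and put

$$\boldsymbol\pi=-i\nabla-\mathbf A,\quad D=\pi_1+i\pi_2,\quad H_+=DD^*=H,\quad H_-=D^*D=H-2B .$$

Write $G_\pm=(H_\pm+\mu)^{-1}$ and $G_0=(H_0+\mu)^{-1}$, for $\mu\notin(-\infty,0]$.

Let $\bar z$ be the conjugate complex coordinate in the plane. We have $[\bar z,D]=2i$, $[\bar z,D^*]=0$ and $DG_-D^*=1-\mu G_+$. Therefore

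$$[\bar z,DG_-]=2iG_--2iDG_-D^*G_-=2i\mu\,G_+G_- .$$

Differentiation gives $[\bar z,DG_-^2]=-2i\,\partial_\mu(\mu G_+G_-)$. The operator $DG_-^2$ has order $-3$, so its kernel is continuous, and the kernel of the commutator vanishes on the diagonal. Hence $\mu(G_+G_-)(x,x)$ does not depend on $\mu$.

To find its value, let $\mu\to+\infty$ and use the Feynman–Kac–Itô asymptotics $(e^{-tH_+}e^{-t'H_-})(x,x)\sim1/4\pi(t+t')$. We obtain the local Ward identity

$$(G_+G_-)(x,x)=\frac1{4\pi\mu}=G_0^2(x,x). \tag{6}$$

Put $W=\sqrt{2B}$ and

$$R(\mu)=G_--G_+=G_-W^2G_+,\qquad q(\mu)=\mu^2\operatorname{Tr}R(\mu)^2 .$$

Since $WG_\pm$ is Hilbert–Schmidt, $R$ is trace class. From (6) we recover the known index formula [15]

$$\operatorname{Tr}R(\mu)=\int 2B(x)\,(G_+G_-)(x,x)\,d^2x=\frac\alpha\mu . \tag{7}$$

Equation (6) also gives $R^2(x,x)=(G_+^2+G_-^2-2G_0^2)(x,x)$, while (7) gives $\operatorname{Tr}(G_-^2-G_+^2)=\alpha/\mu^2$. Combining them, we find for $\mu>0$

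$$\int_0^\infty\beta e^{-\beta\mu}Z(\beta)\,d\beta=\int(G_+^2-G_0^2)(x,x)\,d^2x=\frac{q(\mu)-\alpha}{2\mu^2}. \tag{8}$$

With $\Theta=\mu R(\mu)$, the right side equals $-\operatorname{Tr}\Theta(1-\Theta)/2\mu^2$. This is an exact generalization of (1), in which the number $\eta$ is replaced by an operator $0\le\Theta\le1$ of trace $\alpha$. In particular, $0\le q(\mu)\le\alpha$ for $\mu>0$.

We also need a spectral representation of $q$. We have

$$R(\mu)=(H_-+1)G_-\,R(1)\,(H_++1)G_+ .$$

On Hilbert–Schmidt operators, left multiplication by $H_-$ commutes with right multiplication by $H_+$. The spectral theorem therefore gives a positive measure $\nu$ on $[0,\infty)^2$ such that, for $\mu>0$,

$$\operatorname{Tr}R(\mu)^2=\|R(\mu)\|_2^2=\iint\frac{d\nu(\lambda,\lambda')}{(\lambda+\mu)^2(\lambda'+\mu)^2}.$$

The integrand equals $6\int_0^1r(1-r)\,(r\lambda+(1-r)\lambda'+\mu)^{-4}dr$. Hence

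$$q(\mu)=6\mu^2\int_0^\infty\frac{P(dE)}{(E+\mu)^4} \tag{9}$$

for a positive measure $P$. It has no atom at zero, because $q\le\alpha$. By analytic continuation, (9) holds in the cut plane, where it implies

$$|q(\mu)|\le\frac{\alpha}{\cos^4(\frac12\arg\mu)} . \tag{10}$$

Our aim is to prove $P(dE)\le(n+\eta^2)E\,dE$. Bounds on $q$ for positive $\mu$ control only averages of $P$, so we must work at complex $\mu$.

## 3. An inequality for matrix phases

Suppose that the numerical range of a matrix $S$ lies in a sector of opening less than $\pi$ and excludes zero. Then

$$S=C^*\operatorname{diag}(e^{i\phi_j})\,C$$

with $C$ invertible and the $e^{i\phi_j}$ in that sector. To see this, rotate $S$ until its Hermitian part is positive definite, and diagonalize the Hermitian and anti-Hermitian parts by one congruence. The $\phi_j$ are called the *phases* of $S$ [16].

Below, $w=s+i\theta$, $\partial=\frac12(\partial_s-i\partial_\theta)$ and $\bar\partial=\frac12(\partial_s+i\partial_\theta)$.

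**Lemma.** *Let $S(w)$ be an invertible matrix function, holomorphic near the strip $|\theta|\le\pi$, with $S(\bar w)=S(w)^*$. Suppose that, for some $\kappa<1$ and all $0\le\theta\le\pi$, its numerical range lies in $\{\zeta\ne0:\ 0\le\arg\zeta\le\kappa\theta\}$. Suppose also that $F=\operatorname{Tr}(S^{-1}S')^2$ is bounded in the strip. Then*

$$\frac1{2\pi}\int_{-\pi}^\pi(1+\cos\theta)\,F(i\theta)\,d\theta\ \le\ \int_{-\infty}^\infty\frac{e^{-|s|}}2\sum_j\Big(\frac{\phi_j(s+i\pi)}\pi\Big)^2ds . \tag{11}$$

*Proof.* We first bound $F$ pointwise and then integrate.

**A pointwise inequality.** The matrix $Y=(S^*)^{-1}S$ has the eigenvalues $e^{2i\phi_j}$. They lie on a fixed proper arc of the unit circle, so $L=(2i)^{-1}\log Y$ is real analytic in $w$, with eigenvalues $\phi_j$. Put

$$u=\operatorname{Tr}L^2=\sum_j\phi_j^2,\qquad U=u/\theta,\qquad J=S^{-1}S' .$$

Since $L=0$ on $\theta=0$, the function $U$ is smooth on $0\le\theta\le\pi$ and vanishes on $\theta=0$. It is bounded because $0\le\phi_j\le\theta$.

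We have $\partial Y=YJ$ and $\bar\partial Y=-(S^*)^{-1}(S')^*Y$. The first relation gives

$$2i\,\partial u=u_\theta+iu_s=2\operatorname{Tr}LJ. \tag{12}$$

Fix a point with $\theta>0$. A constant congruence of $S$ changes neither $u$ nor $F$, so we may assume that $S=\operatorname{diag}(e^{i\phi_j})$ at this point. There $L=\operatorname{diag}(\phi_j)$ and $J_{kj}=e^{-i\phi_k}S'_{kj}$. The divided-difference formula for the derivative of a matrix function gives

$$(\bar\partial L)_{jk}=-e^{i\phi_j+2i\phi_k}\,\overline{S'_{kj}}\ \frac{\phi_j-\phi_k}{e^{2i\phi_j}-e^{2i\phi_k}} .$$

Here and below, quotients are understood by continuity. Applying $\bar\partial$ to (12) and using $\bar\partial J=0$, we get

$$\nabla^2u=2\sum_{j,k}|J_{kj}|^2\frac{\phi_j-\phi_k}{\sin(\phi_j-\phi_k)}\ \ge\ 2\|J\|_2^2 . \tag{13}$$

Now let $\Gamma=J-L/\theta$. Equations (12) and (13) give

$$\operatorname{Tr}\Gamma^2=F-\frac{2i\partial u}\theta+\frac u{\theta^2}=F-2i\,\partial U,$$

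$$\|\Gamma\|_2^2\le\frac12\nabla^2u-\frac{u_\theta}\theta+\frac u{\theta^2}=\frac\theta2\nabla^2U .$$

Since $|\operatorname{Tr}\Gamma^2|\le\|\Gamma\|_2^2$, it follows that

$$|F-2i\,\partial U|\le\frac\theta2\,\nabla^2U . \tag{14}$$

In particular, $U$ is subharmonic.

**Integration.** We spread the contour in (11) over the half-strip $0\le\theta\le\pi$, as in the Helffer–Sjöstrand formula. The Appendix constructs a real function $\chi$ and a field

$$v=\chi\,(1+\cosh w)-\tfrac12e^w=a-ib,\qquad a,b\ \text{real},$$

with the following properties.

1. The function $\chi$ is smooth except at $w=i\pi$, and $v$ is $C^1$ on the closed half-strip.
2. On $\theta=\pi$ we have $\chi=\mathbf 1_{s>0}$. Everywhere, $|\chi-\mathbf 1_{s>0}|\le e^{-2|s|}$.
3. We have $b=0$ on both edges, and $a_s(s,\pi)=\frac12e^{-|s|}$. Both $b$ and $\nabla v$ are $O(e^{-|s|})$.
4. Everywhere, $\theta\,|\bar\partial v|\le b$.

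Apply Stokes' formula to $(\chi-\mathbf 1_{s>0})(1+\cosh w)F$, separately on $s>0$ and on $s<0$. The edge $\theta=\pi$ and infinity contribute nothing. The edge $\theta=0$ gives a purely imaginary term, because $F$ is real there. Thus

$$\operatorname{Re}\iint2\bar\partial v\,F\,ds\,d\theta=\operatorname{Re}\int_0^\pi(1+\cos\theta)F(i\theta)\,d\theta . \tag{15}$$

On the other hand, $2\bar\partial v=(a_s+b_\theta)+i(a_\theta-b_s)$. By (14) and property 4,

$$\begin{aligned}
\operatorname{Re}(2\bar\partial v\,F)&\le\operatorname{Re}\big[2\bar\partial v\,(U_\theta+iU_s)\big]+\theta|\bar\partial v|\,\nabla^2U\\
&\le a_sU_\theta-a_\theta U_s+\nabla b\cdot\nabla U+b\,\nabla^2U\\
&=\partial_\theta(a_sU+bU_\theta)+\partial_s(bU_s-a_\theta U).
\end{aligned}$$

Multiply by a smooth cutoff $h(s/\Lambda)$, with $0\le h\le1$ and $h=1$ near zero, and integrate. The point $i\pi$ contributes nothing, by property 1.

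In the last term, integrate by parts until no derivative acts on $U$. This term tends to zero as $\Lambda\to\infty$, because $U$ is bounded and property 3 holds. The first term contributes only on $\theta=\pi$, and tends to $\int\frac12e^{-|s|}U(s,\pi)\,ds$.

Finally, use (15) and $F(\bar w)=\overline{F(w)}$, and divide by $\pi$. This gives (11). ∎

## 4. Smooth flux tubes

Let $M=0$. We reduce the problem to matrices, apply the lemma, and invert the transform (9).

**Reduction to matrices.** Choose finite-rank orthogonal projections $\Pi_N$ increasing to the identity, and put

$$H_N=H_+-W\Pi_NW,\qquad G_N=(H_N+\mu)^{-1}.$$

Then $0\le H_-\le H_N\le H_+$. On the range of $\Pi_N$ define

$$S_N(\mu)=1-\Pi_NWG_+W\Pi_N .$$

The resolvent identity gives

$$S_N^{-1}=1+\Pi_NWG_NW\Pi_N,\qquad G_N-G_+=G_+W\Pi_NS_N^{-1}\Pi_NWG_+ . \tag{16}$$

Since $S_N'=\Pi_NWG_+^2W\Pi_N$, it follows that

$$\operatorname{Tr}(G_N-G_+)^k=\operatorname{Tr}(S_N^{-1}S_N')^k,\qquad k=1,2 .$$

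Put $q_N=\mu^2\operatorname{Tr}(G_N-G_+)^2$. The derivation of (9) and (10) applies to $q_N$, because $0\le G_N-G_+\le R$ for $\mu>0$.

Also, $q_N\to q$ locally uniformly in the cut plane. This follows from (16), since $WG_+$ is Hilbert–Schmidt, $WG_+W$ is compact, and $1-WG_+W$ is invertible.

**The phases.** Let $0\le\arg\mu<\pi$. The first formula in (16) and $H_N\ge0$ show that the numerical range of $S_N^{-1}$ excludes zero and has arguments in $[-\arg\mu,0]$. The numerical range of $S_N$ therefore has arguments in $[0,\arg\mu]$, and so

$$0\le\phi_j\le\arg\mu . \tag{17}$$

To bound their sum we use Krein's theorem [17]. If $0\le K\le K'$ have a trace-class resolvent difference, there is a function $\xi\ge0$ such that

$$\operatorname{Tr}\big[(K+\mu)^{-1}-(K'+\mu)^{-1}\big]=\int_0^\infty\frac{\xi(\lambda)\,d\lambda}{(\lambda+\mu)^2}.$$

If $K'-K$ has finite rank, $\xi$ is integrable.

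Let $\xi_N$ and $\tilde\xi_N$ belong to the pairs $(H_N,H_+)$ and $(H_-,H_N)$. By (7) and uniqueness of the transform, $\xi_N+\tilde\xi_N=\alpha$ almost everywhere. Hence $0\le\xi_N\le\alpha$.

Since $S_N\to1$ as $\mu\to+\infty$, integration of the trace formula with $k=1$ gives

$$\log\det S_N(\mu)=-\int_0^\infty\frac{\xi_N(\lambda)\,d\lambda}{\lambda+\mu}.$$

Both $\sum_j\phi_j$ and $\operatorname{Im}\log\det S_N$ are continuous arguments of $\det S_N$ that vanish for $\mu>0$. Therefore

$$\sum_j\phi_j=\int_0^\infty\frac{\xi_N(\lambda)\operatorname{Im}\mu}{|\lambda+\mu|^2}\,d\lambda\le\alpha\arg\mu . \tag{18}$$

On the polytope $0\le y_j\le1$, $\sum y_j\le\alpha$, the convex function $\sum y_j^2$ is maximal at a vertex, and so is at most $n+\eta^2$. Thus (17) and (18) give

$$\sum_j\phi_j^2\le(n+\eta^2)(\arg\mu)^2 .$$

Fix $E>0$ and $0<\kappa<1$, and apply the lemma to $S(w)=S_N(Ee^{\kappa w})$. Here $F(w)=\kappa^2q_N(Ee^{\kappa w})$, which is bounded by (10). Cancelling $\kappa^2$ and letting $N\to\infty$, we obtain

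$$\frac1{2\pi}\int_{-\pi}^\pi(1+\cos\theta)\,q(Ee^{i\kappa\theta})\,d\theta\le n+\eta^2 . \tag{19}$$

**Inversion.** Write $E=e^s$ and $p(ds)=E^{-2}P(dE)$. Equation (9) becomes

$$q(e^w)=\int k(w-s')\,p(ds'),\qquad k(w)=\tfrac38\cosh^{-4}(w/2).$$

Since $q\le\alpha$ on the positive axis, $p$ has uniformly bounded mass on unit intervals, and so is tempered. The left side of (19) is $(m_\kappa*p)(s)$, where

$$m_\kappa(s)=\frac1{2\pi}\int_{-\pi}^\pi(1+\cos\theta)\,k(s+i\kappa\theta)\,d\theta .$$

We use the elementary integrals

$$\hat k(\tau)=\frac{\pi\tau(1+\tau^2)}{\sinh\pi\tau},\qquad\frac1{2\pi}\int_{-\pi}^\pi(1+\cos\theta)e^{y\theta}d\theta=\frac{\sinh\pi y}{\pi y(1+y^2)} .$$

They give

$$\hat m_\kappa(\tau)=\frac{1+\tau^2}{\kappa(1+\kappa^2\tau^2)}\,\frac{\sinh\pi\kappa\tau}{\sinh\pi\tau}.$$

As $\kappa\uparrow1$, this tends to $1$ locally uniformly with all derivatives, and each derivative stays uniformly bounded. Hence $m_\kappa*p\to p$ as distributions, and (19) gives $p\le(n+\eta^2)\,ds$. In other words, $P$ has a density, and

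$$0\le P(E)\le(n+\eta^2)E . \tag{20}$$

Define $\Omega(E)=\frac12(\alpha E-P(E))$ for $E>0$. Since $\alpha-n-\eta^2=\eta(1-\eta)$, inequality (20) is exactly (4).

It remains to identify $\Omega$ with the function in the theorem. By (9), the right side of (8) equals $-6\int\Omega(E)(E+\mu)^{-4}dE$. Uniqueness of the Laplace transform then gives

$$Z(\beta)=-\beta^2\int_0^\infty e^{-\beta E}\,\Omega(E)\,dE, \tag{21}$$

which means $\Delta\rho=-\Omega''$.

## 5. Solenoids and the case of equality

For a general field (2), replace each solenoid by a smooth, radial, nonnegative field of the same flux, supported in a disc of radius $r$. Using a repulsive spin coupling to select the impenetrable solenoid is a standard device [1, 18].

A Brownian loop based at $x\notin\{x_j\}$ almost surely stays a positive distance from every $x_j$. For sufficiently small $r$, its weight in (5) is therefore exactly its weight for the singular field. Dominated convergence gives $Z_r(\beta)\to Z(\beta)$.

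The functions $\Omega_r(E)/E$ take values in $[\frac12\eta(1-\eta),\frac12\alpha]$. Any weak-$*$ limit point in $L^\infty$ obeys the same bounds and satisfies (21). This proves (4) in general.

We next find the limits of $Z$ from (5) and (1).

For $\beta\to\infty$, rescale space by $\sqrt\beta$. The whole field shrinks to one point, and the preceding argument gives

$$Z(\infty)=-\tfrac12\eta(1-\eta). \tag{22}$$

For $\beta\to0$, write the weight in (5) as $f_0f_1$, where $f_0$ belongs to $B_0$ and $f_1$ to the solenoids. Then

$$f_0f_1-1=(f_0-1)+f_0(f_1-1).$$

The first term contributes $-\alpha_0/2$, by the short-time expansion $(4\pi\beta)^{-1}(1-\beta B_0+O(\beta^2))$ of the heat kernel. In the second term, rescale by $\sqrt\beta$ around each $x_j$. Then $f_0\to1$, and dominated convergence leaves the contribution (1) of that solenoid. Thus

$$Z(0+)=-\tfrac12\Big[\alpha_0+\sum_{j=1}^M\alpha_j(1-\alpha_j)\Big]. \tag{23}$$

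For smooth fields, (21)–(23) show that both constants in (4) are optimal.

Suppose now that the lower bound in (4) is an equality almost everywhere. Then $Z$ is constant, and (22) equals (23). Let $\psi(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. This function has two elementary properties:

- It is subadditive, and strictly so when neither argument is an integer.
- It satisfies $\psi(y)<y$ for $y>0$.

Equality of (22) and (23) therefore forces $\alpha_0=0$ and $M\le1$. The converse is (1). This completes the proof of the theorem. ∎

## 6. Applications

**Ideal gases at any temperature.** Let $g$ be smooth, convex and rapidly decreasing on $[0,\infty)$. Since $\int_0^\infty Eg''(E)\,dE=g(0)$, the theorem gives

$$-\tfrac12\alpha\,g(0)\ \le\ \int g\,\Delta\rho\,dE\ \le\ -\tfrac12\eta(1-\eta)\,g(0). \tag{24}$$

If $g''>0$, equality on the right holds only for $B_0=0$ and $M\le1$.

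Taking $g=e^{-\beta E}$ strengthens the diamagnetic inequality to $Z(\beta)\le-\frac12\eta(1-\eta)$ for all $\beta$. Taking $g=T\log(1+e^{(E_F-E)/T})$ bounds the change of the grand potential of the Fermi gas at temperature $T$ and chemical potential $E_F$:

$$\Omega_T\ge\tfrac12\eta(1-\eta)\,T\log(1+e^{E_F/T}).$$

Thus, for any number of solenoids with any fluxes, merging them all gives the global minimum of the grand potential.

**Spin one-half particles.** For smooth $B\ge0$, equation (7) says that the spin-down DOS exceeds the spin-up DOS by $\alpha\delta(E)$. The total change of the zero-temperature grand potential is therefore $2\Omega(E)-\alpha E=-P(E)$.

By (20), a flux tube of any profile lowers it by at most $(n+\eta^2)E_F$, and (22) shows that this constant is optimal. For $\alpha<1$ the extreme value is $\eta^2E_F$. This is the value associated in [1] with the phase-shift flip.

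**Anomalous magnetic moment.** Adding a bounded, compactly supported potential $V\ge0$ to $H$ increases $\Omega(E)$ by $\int_0^E\xi\ge0$, by Krein's theorem. The lower bound in (4) therefore also holds for spin-up electrons in a smooth tube with any gyromagnetic ratio $g_m\ge2$.

The threshold $2$ cannot be lowered. For $0\le g_m<2$, the short-time expansion gives $Z(0+)=-g_m\alpha/4$. This violates the right inequality in (24) whenever $0<\alpha<1-g_m/2$.

## 7. Discussion and open questions

The formula of [1] for one solenoid turns out to bound the twice-integrated DOS of every field (2), and the solenoid is the only field that saturates the bound. The magnetic problem enters the proof through two facts: the sum rule (8), and the ordering $H_-\le H_+$ with constant spectral shift $\alpha$. The lemma of Sec. 3 then converts the sum of the phases into a bound on the DOS.

Three questions remain open here.

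- We do not know whether the lower bound survives one differentiation, that is, whether the integrated DOS always drops by at least $\frac12\eta(1-\eta)$.
- The proof does not cover the self-adjoint extensions of [1] that have bound states.
- It does not cover smooth fields that change sign, for which the ordering $H_-\le H_+$ is lost.

## Appendix. The vector field

For $0\le\theta<\pi$ put

$$c=\cos\frac\theta2,\qquad \sinh d=\frac{\sinh(s/2)}c,\qquad\sigma=d+\frac s2,\qquad\chi=\frac{1+\tanh\sigma}2 .$$

The function

$$\tanh d=\frac{\sinh(s/2)}{\sqrt{\sinh^2(s/2)+c^2}}$$

extends smoothly to $\theta=\pi$, $s\ne0$, where it equals $\operatorname{sgn}s$. By the addition formula for $\tanh$, $\chi$ extends smoothly as well, and equals $\mathbf 1_{s>0}$ there. Near $i\pi$ we have $\nabla\chi=O(|w-i\pi|^{-1})$, while $1+\cosh w$ has a double zero. This proves property 1.

Since $\sigma$ has the sign of $s$ and $|\sigma|\ge|s|$, property 2 follows.

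For property 4, direct calculation gives

$$|1+\cosh w|=\cosh s+\cos\theta=2c^2\cosh^2d,$$

$$|\nabla d|^2=\frac{c^2\cosh^2(s/2)+(1-c^2)\sinh^2(s/2)}{4c^4\cosh^2d}=\frac1{4c^2}.$$

Hence $|\nabla\sigma|\le(1+c)/2c$, and

$$|\bar\partial v|=\frac{c^2\cosh^2d\ |\nabla\sigma|}{2\cosh^2\sigma}\le\frac{c(1+c)\cosh^2d}{4\cosh^2\sigma}.$$

On the other hand,

$$b=\frac{\sin\theta\,\cosh(\sigma-s)}{2\cosh\sigma}=\frac{\sin\theta\,\big(\cosh^2d+\sinh^2(s/2)\big)}{2\cosh^2\sigma}. \tag{25}$$

For $0<\theta<\pi$ it follows that

$$\frac{\theta|\bar\partial v|}b\le\frac{\theta\,c(1+c)}{2\sin\theta}=\frac{\theta/4}{\tan(\theta/4)}\le1 .$$

Property 4 holds on the edges by continuity.

Finally, (25) gives $0\le b\le e^{-|s|}\sin\theta$, and hence $|\bar\partial v|\le e^{-|s|}$. For $s<0$ use the definition of $v$, and for $s>0$ write

$$v=1+\tfrac12e^{-w}-(1-\chi)(1+\cosh w).$$

Together with property 2 and $|1+\cosh w|\,|\nabla\chi|=2|\bar\partial v|$, these formulas give $\nabla v=O(e^{-|s|})$. On $\theta=\pi$ they give $a=\frac12e^s$ for $s<0$ and $a=1-\frac12e^{-s}$ for $s>0$. This proves property 3.
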